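\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Rr}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\vskip.2cm\noindent\textit{#1}}

\begin{document}

\title[Minimax rates in nonlinear bifurcating autoregressive models]{Minimax rates in nonlinear bifurcating autoregressive models without ergodicity conditions}
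\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pointwise estimation of the two autoregressive functions of a nonlinear bifurcating autoregressive process, when they are $\beta$-H\"older and satisfy $|f(y)|\le\gamma|y|+\ell$. The rate $|\TT_n|^{-\beta/(2\beta+1)}$ on a tree $\TT_n$ of depth $n$ was known up to a diverging factor, for $\gamma<1/2$, a smooth noise density and an ergodicity rate below $1/2$. We remove these restrictions. For every $\gamma<1$ this rate holds in probability. It holds in quadratic loss up to an explicit tail term, and adaptation to $\beta$ costs a logarithm. For Gaussian noise we characterise the initial laws for which the classical rate holds in quadratic loss. They include all laws with a second moment if and only if $\gamma\le 2^{-\beta/(2\beta+1)}$. We also treat $\gamma\ge1$ in the Gaussian case. At $\gamma=1$ the sample size is replaced by $\Lambda^n n^{-3/2}$ for an explicit $\Lambda<2$, and uniformly consistent estimation is impossible if $\Lambda\le 1$. It is always impossible for $\gamma>1$.
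\end{abstract}

\maketitle

\section{\textsc{Introduction}}

\subsection{Bifurcating autoregressive models}

\subsubsection*{The process}
Cowan and Staudte \cite{CS} proposed linear autoregressions on a binary tree as a model for cell lineages, and Guyon \cite{Guyon} placed them in the theory of bifurcating Markov chains. We work with the nonlinear version (NBAR) of Bitseki Penda and Olivier \cite{BO}. Write $\GG_m=\{0,1\}^m$ for generation $m$, $\TT_n=\bigcup_{m\le n}\GG_m$ and $\TT=\bigcup_m\GG_m$. The root is $\emptyset$, the children of $u$ are $u0$ and $u1$, and $|u|$ is its generation. We write $v\preceq u$ if $v$ is $u$ or one of its ancestors.

\begin{defi}
Let $f_0,f_1:\RR\to\RR$ be measurable. Let the pairs $(\ep_{u0},\ep_{u1})$, $u\in\TT$, be independent, identically distributed and independent of $X_\emptyset$. The associated NBAR process is given by
$$X_{u\iota}=f_\iota(X_u)+\ep_{u\iota},\qquad u\in\TT,\ \iota\in\{0,1\}.$$
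\end{defi}

We write $\PP_\mu$ when $X_\emptyset$ has law $\mu$ and $\PP_y$ when $X_\emptyset=y$. We set $\Ff_m=\sigma(X_u,u\in\TT_m)$. The problem is to estimate $(f_0(x),f_1(x))$ from $(X_u)_{u\in\TT_{n+1}}$, when the $f_\iota$ are $\beta$-H\"older near $x$ and $|f_\iota(y)|\le\gamma|y|+\ell$. Throughout,
$$s=\frac{2\beta}{2\beta+1},$$
so that the classical order of the mean squared error is $|\TT_n|^{-s}$.

\subsubsection*{Earlier work}
The main theorem of \cite{BO} bounds the mean squared error of a Nadaraya--Watson estimator by a multiple of $\varpi_n^{-2}|\TT_n|^{-s}$, where $\varpi_n\to0$ is a threshold. It requires $\gamma<1/2$, $\beta$-H\"older noise densities and a second moment for $\mu$. It also requires a condition designed to make the Markov chain along a random lineage geometrically ergodic with rate below $1/2$. The same restriction on the rate appears in the adaptive results of Bitseki Penda, Hoffmann and Olivier \cite{BHO} and of Bitseki Penda and Roche \cite{BR}, which concern invariant or transition densities. Under Lipschitz and transportation conditions, Bitseki Penda, Escobar-Bach and Guillin \cite{BEG} give deviation inequalities for the Nadaraya--Watson estimator.

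Bitseki Penda and Delmas \cite{BD} go beyond $1/2$ for the invariant density. They prove a central limit theorem for any $L^2$ ergodic rate $\rho<1$, for bandwidths $2^{-an}$ with $2^a>2\rho^2$, and they suggest that the nonasymptotic theory should extend as well. Outside the tree setting, Delattre and Ga\"iffas \cite{DG} dispense with ergodicity, for $\beta\le1$ and sub-Gaussian noise, by stating a random rate in terms of an occupation time. They use mixing to make this rate deterministic. We adopt their idea of reducing the risk to an occupation number. We then bound this number from below using the branching structure, with no mixing.

\subsection{Nonparametric estimators}

\subsubsection*{Averaged interpolation}
Let $x$ be an interior point of a compact interval $\Dd$, and let $d=\max_{y\in\Dd}|y|$. Fix an integer $k\geq0$ with $\beta\le k+1$, and $h_0\in(0,1]$ with $[x,x+(2k+1)h_0]\subset\Dd$. For $h$ in $\HH_n=\{2^{-i}h_0:0\le i\le n\}$ and $0\le j\le k$, put
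$$I_j(h)=[x+2jh,\,x+(2j+1)h],\qquad N_j(h)=\#\{u\in\GG_n:X_u\in I_j(h)\},$$
$$N(h)=\min\{N_j(h'):0\le j\le k,\ h'\in\HH_n,\ h'\ge h\}.$$
For $1\le i\le N(h)$, let $u_{ij}$ be the $i$-th individual of $\GG_n$, in lexicographic order, whose trait lies in $I_j(h)$. Fix $\iota\in\{0,1\}$. Let $T_i(h)$ be the value at $x$ of the polynomial of degree at most $k$ through the points $(X_{u_{ij}},X_{u_{ij}\iota})$, $0\le j\le k$. Our first estimator is
\begin{equation}\label{eq:est}
\widehat f_{\iota,n}=\frac1{N(\widehat h)}\sum_{i=1}^{N(\widehat h)}T_i(\widehat h),\qquad
\widehat h=\operatorname*{argmin}_{h\in\HH_n}\Big\{h^{2\beta}+\frac1{1+N(h)}\Big\},
\end{equation}
with $\widehat f_{\iota,n}=0$ if $N(\widehat h)=0$. Ties are broken in favour of the smallest bandwidth.

\subsubsection*{An adaptive version}
We combine medians of means (see \cite{BG} for their use in regression) with a rule of Goldenshluger--Lepski type \cite{GL}. Let $\sigma^2$ be a known upper bound on the noise variances. Put $\omega=(k+1)(2k+1)^k$ and $\HH_n^+=\{h\in\HH_n:N(h)\ge2n+1\}$. For $h\in\HH_n^+$, form $2n+1$ consecutive blocks of $m(h)=\lfloor N(h)/(2n+1)\rfloor$ variables $T_i(h)$, and let $T^{\rm med}(h)$ be the median of the block means. Set
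$$v(h)=\frac{8\sigma\omega}{\sqrt{m(h)}},\qquad
A(h)=\max_{h'\in\HH_n^+,\,h'\le h}\big(|T^{\rm med}(h)-T^{\rm med}(h')|-2v(h')\big)_+ .$$
Then $\widetilde f_{\iota,n}=T^{\rm med}(\widetilde h)$, where $\widetilde h$ minimises $A+2v$ over $\HH_n^+$. If this set is empty, $\widetilde f_{\iota,n}=0$. Given $k$, this estimator does not use $\beta$, $\gamma$, $\ell$ or the H\"older radius.

\subsubsection*{Main results and outline}
Section~\ref{sec:general} gives risk bounds for all $\gamma<1$, all initial laws and a noise with two moments. Section~\ref{sec:gauss} gives matching upper and lower bounds for Gaussian noise. In that case the minimax mean squared error has the following orders, where $\Lambda<2$ is defined in \eqref{eq:Lambda}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
 & $\mu$ has all exponential moments & $\mu(|y|>t)\asymp t^{-p}$\\
\hline
$\gamma<1$ & $|\TT_n|^{-s}$ & $|\TT_n|^{-s}+\gamma^{pn}n^{-p/2}$\\
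$\gamma=1$, $\Lambda>1$ & $(\Lambda^nn^{-3/2})^{-s}$ & $n^{-p}$\\
otherwise & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
The lower bound $(\Lambda^nn^{-3/2})^{-s}$ is proved when the H\"older radius exceeds an explicit value. Section~\ref{sec:disc} discusses the assumptions. The proofs are in Section~\ref{sec:proofs}, and one lemma is deferred to the appendix.

\section{\textsc{Nonasymptotic behaviour}}\label{sec:general}

\subsection{Model constraints}
For $\gamma,\ell>0$, let $\Ff(\gamma,\ell)$ be the set of continuous $f$ with $|f(y)|\le\gamma|y|+\ell$ on $\RR$. Let $k_\beta=\lceil\beta\rceil-1$. For an interval $\mathcal X$, let $\Hh^\beta_{\mathcal X}(L)$ be the ball of radius $L>0$ for the norm
$$\|f\|_{\Hh^\beta_{\mathcal X}}=\sup_{\mathcal X}|f|+\sup_{y\ne z\in\mathcal X}\frac{|f^{(k_\beta)}(y)-f^{(k_\beta)}(z)|}{|y-z|^{\beta-k_\beta}} .$$
As in \cite{BO}, the parameter set is $\Theta=(\Ff(\gamma,\ell)\cap\Hh^\beta_\Dd(L))^2$. For an estimator $\check f_n=(\check f_{0,n},\check f_{1,n})$ based on $(X_u)_{u\in\TT_{n+1}}$, put
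$$\Rr(\check f_n,\mu)=\sup_{(f_0,f_1)\in\Theta}\EE_\mu\Big[\sum_{\iota=0}^1\big(\check f_{\iota,n}-f_\iota(x)\big)^2\Big],\qquad
\Rr_n^*(\mu)=\inf_{\check f_n}\Rr(\check f_n,\mu).$$

\begin{assumption}\label{ass}
The variables $\ep_0,\ep_1$ are centred, with variances at most $\sigma^2$. For some $\delta>0$ and $r>d+\ell$, the law of one of them, say $\ep_0$, dominates $\delta$ times the Lebesgue measure on $[-r,r]$.
\end{assumption}

The dependence between $\ep_0$ and $\ep_1$ is arbitrary, and they need not have densities. If $\ep_0$ has a continuous positive density, the domination condition holds for every $\Dd$. We need the tails
$$\bar\mu(t)=\mu(\{y:|y|>t\}),\qquad \tau(t)=\bar\mu(t)+\PP(|\ep_0|\wedge|\ep_1|>t).$$
The letters $c,C$ denote positive constants that may change at each occurrence. They may depend on the noise law and on the fixed parameters of the class and the estimators. They never depend on $n$ or $(f_0,f_1)$, and they depend on $\mu$ only when we say so.

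\subsection{Main results}

\begin{thm}[Upper rate of convergence]\label{thm:upper}
Let $\gamma\in(0,1)$ and grant Assumption~\ref{ass}. For every initial law $\mu$ and every $n\ge1$,
$$\Rr(\widehat f_n,\mu)\le C\big(|\TT_n|^{-s}+\tau(c\gamma^{-n})\big),\qquad
\Rr(\widetilde f_n,\mu)\le C\big((n/|\TT_n|)^{s}+\tau(c\gamma^{-n})\big).$$
Moreover, for every $\mu$, $t>0$ and $\iota\in\{0,1\}$,
$$\limsup_{n\to\infty}\ \sup_{\Theta}\ \PP_\mu\big(|\TT_n|^{\beta/(2\beta+1)}|\widehat f_{\iota,n}-f_\iota(x)|>t\big)\le Ct^{-2}.$$
\end{thm}

{\bf 1)} If $X_\emptyset$ and $|\ep_0|\wedge|\ep_1|$ have moments of order $p$, the tail term is $O(\gamma^{pn})$. If they have all moments, the classical rate thus holds for every $\gamma<1$, with no extra factor.
{\bf 2)} Under the moment conditions of \cite{BO} we may take $p=2$. The classical rate then holds for $\gamma\le2^{-\beta/(2\beta+1)}$, a range that always contains $(0,1/\sqrt2]$. By Corollary~\ref{cor} it cannot be enlarged.

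When the noise is smooth, the same bound holds for the estimator of \cite{BO}. Let $K$ be bounded and compactly supported, with $\int K=1$ and $\int y^jK(y)dy=0$ for $1\le j\le k_\beta$. Let $K_h=h^{-1}K(\cdot/h)$, $h_n\propto|\TT_n|^{-1/(2\beta+1)}$, $0<\varpi_n\to0$ and
$$f^{\rm NW}_{\iota,n}=\frac{|\TT_n|^{-1}\sum_{u\in\TT_n}K_{h_n}(x-X_u)X_{u\iota}}{\widehat\nu_n\vee\varpi_n},\qquad
\widehat\nu_n=\frac1{|\TT_n|}\sum_{u\in\TT_n}K_{h_n}(x-X_u).$$

\begin{thm}[Nadaraya--Watson estimator]\label{thm:NW}
In the setting of Theorem~\ref{thm:upper}, suppose that $\ep_0$ and $\ep_1$ have densities in $\Hh^\beta_\RR(L')$. For all large $n$ and every $\mu$,
$$\Rr(f_n^{\rm NW},\mu)\le C\big(\varpi_n^{-2}|\TT_n|^{-s}+\tau(c\gamma^{-n})\big).$$
If the estimators are projected on $[-L,L]$, the factor $\varpi_n^{-2}$ can be deleted.
\end{thm}

Neither term of $\tau$ can be removed in general.

\begin{prop}\label{prop:tail}
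Let $\gamma\in(0,1)$, let $\ep_0$ and $\ep_1$ be bounded from below, and let $\mu$ not be the point mass at $x$. Then $\Rr_n^*(\mu)\ge c\,\tau(C\gamma^{-n})$ for all $n\geq1$, where $c$ depends on $\mu$.
\end{prop}

\section{\textsc{Exact rates for Gaussian noise}}\label{sec:gauss}

In this section $(\ep_0,\ep_1)$ is a centred Gaussian vector with invertible covariance matrix $\Gamma$, variances $\sigma_0^2,\sigma_1^2$ and marginal densities $G_0,G_1$.

\subsection{The case $\gamma<1$}

\begin{thm}[Minimax rate for $\gamma<1$]\label{thm:gauss}
Let $\gamma\in(0,1)$. For every $\mu$ and $n\ge1$,
$$\Rr_n^*(\mu)\ge c\big(|\TT_n|^{-s}+\bar\mu(C\sqrt n\,\gamma^{-n})\big).$$
If $\mu$ has a finite moment of some positive order, then, with constants depending on $\mu$,
$$\Rr(\widehat f_n,\mu)\le C\big(|\TT_n|^{-s}+\bar\mu(c\sqrt n\,\gamma^{-n})\big).$$
\end{thm}

\begin{cor}\label{cor}
Let $\gamma\in(0,1)$ and $p^*=s\ln2/\ln(1/\gamma)$. For any $\mu$,
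$$\Rr_n^*(\mu)=O(|\TT_n|^{-s})\iff\bar\mu(t)=O\big((\sqrt{\ln t}/t)^{p^*}\big)\ \text{ as }t\to\infty.$$
This holds for all $\mu$ with a finite second moment if and only if $\gamma\le2^{-\beta/(2\beta+1)}$.
\end{cor}

As in the white noise model \cite{Lepski}, the logarithm $n\asymp\ln|\TT_n|$ paid by $\widetilde f_n$ is unavoidable.

\begin{prop}[Cost of adaptation]\label{prop:adapt}
Suppose that under $\PP_\mu$ the mean squared error of $\check f_n$ at $f_0=f_1=0$ is $O(|\TT_n|^{-s'})$ for some $s'>s$. Then $\liminf_n(|\TT_n|/n)^s\,\Rr(\check f_n,\mu)>0$.
\end{prop}

\subsection{The case $\gamma\ge1$}
A random lineage may now be transient, while the growth of the population still keeps many individuals near $x$. Put
\begin{equation}\label{eq:Lambda}
\Lambda(t)=e^{-t\ell}\big(e^{t^2\sigma_0^2/2}+e^{t^2\sigma_1^2/2}\big),\qquad
\Lambda=\min_{t\ge0}\Lambda(t),\qquad D_n=\frac{\Lambda^n}{(1+n)^{3/2}}.
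\end{equation}
The minimum is attained at a unique $\theta>0$, and $\Lambda<2$. If $\sigma_0=\sigma_1$, then $\Lambda=2e^{-\ell^2/(2\sigma_0^2)}$.

\begin{thm}[Minimax rate for $\gamma\geq1$]\label{thm:unit}
Let $\mu$ be any initial law and $n\geq1$.
\begin{itemize}
\item[(i)] If $\gamma=1$ and $\Lambda>1$, then
$$c\,\bar\mu(Cn)\le\Rr_n^*(\mu)\le\Rr(\widehat f_n,\mu)\le C\int\min\{1,D_n^{-s}e^{C|y|}\}\,\mu(dy).$$
If moreover $L>\|y\mapsto y+\ell\|_{\Hh^\beta_\Dd}$, then $\Rr_n^*(\mu)\ge cD_n^{-s}$.
\item[(ii)] If $\gamma=1$ and $\Lambda\le1$, or if $\gamma>1$, then $\Rr_n^*(\mu)\ge c$.
\end{itemize}
\end{thm}

Theorems~\ref{thm:gauss} and~\ref{thm:unit} give the table of the introduction. For the entry $n^{-p}$, split the integral at $|y|=cn$ with $c$ small. The single estimator \eqref{eq:est} attains all these rates without knowledge of $\gamma$, $\ell$, $\mu$ or $\Gamma$.

\section{\textsc{Discussion}}\label{sec:disc}

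\subsubsection*{The ergodicity condition of \cite{BO}}
Assumption~2 in the arXiv version of \cite{BO} cannot be met as stated. Let $\ep'$ have the average of the two marginal noise densities. The assumption provides $M_1>4(\ell+\EE|\ep'|)$ such that this density exceeds $1/(4M_1)$ on $[-M_1,M_1]$. The second property forces $\EE|\ep'|\ge M_1/4$, which contradicts the first. The risk bound of \cite{BO} uses the assumption only to obtain an ergodicity rate below $1/2$, and our comparisons refer to the result under that hypothesis.

\subsubsection*{The support of the noise}
Some condition like $r>d+\ell$ is needed. Suppose that $x\ge0$, $L>\ell$ and the noise is supported in $[-r,r]$ with $r<x+\ell$. For $f_0=f_1=-\ell$, no individual other than the root can come near $x$.

\subsubsection*{Open questions}
We determine orders of magnitude, not exact constants. For $\gamma=1$ we have treated only Gaussian noise. When $\gamma=1$, $\Lambda>1$ and $\mu$ has light tails, we do not determine the exact rate for small $L$.

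\section{\textsc{Proofs}}\label{sec:proofs}

The central object is the occupation number
$$Z_m(a)=\#\{u\in\GG_m:|X_u|\le a\}.$$
We shall use that a binomial variable $B$ with parameters $(z,\pi)$ satisfies
\begin{equation}\label{eq:binom}
\EE\frac1{1+B}=\frac{1-(1-\pi)^{z+1}}{(1+z)\pi}\le\frac1{(1+z)\pi}.
\end{equation}

\subsection{Reduction to the occupation number}

\begin{prop}\label{prop:cond}
Let $\gamma>0$, grant Assumption~\ref{ass}, and let $a>0$ satisfy $\gamma a+\ell+d\le r$. Let $(\check f_n,\lambda_n)$ be either $(\widehat f_n,1)$ or $(\widetilde f_n,n)$. Then, for $(f_0,f_1)\in\Theta$,
$$\EE_\mu\big[(\check f_{\iota,n}-f_\iota(x))^2\,\big|\,\Ff_{n-1}\big]\le C\min\Big\{1,\Big(\frac{\lambda_n}{1+Z_{n-1}(a)}\Big)^s\Big\}.$$
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:oracle}
\EE_\mu\big[(\check f_{\iota,n}-f_\iota(x))^2\,\big|\,\Ff_n\big]\le C\min\Big\{1,\min_{h\in\HH_n}\Big(h^{2\beta}+\frac{\lambda_n}{1+N(h)}\Big)\Big\}.
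\end{equation}
In Steps 1 and 2 we work conditionally on $\Ff_n$.

\step{Step 1. The estimator $\widehat f_n$.}
The interpolation nodes are at least $h$ apart and within $(2k+1)h$ of $x$. The absolute values of the Lagrange weights at $x$ therefore sum to at most $\omega$. Interpolation reproduces the Taylor polynomial of degree $k_\beta\le k$ of $f_\iota$ at $x$, which differs from $f_\iota(y)$ by at most $L|y-x|^\beta$. Different indices $i$ involve different mothers. Hence the $T_i(h)$ are independent, with variance at most $\sigma^2\omega^2$ and bias at most $bh^\beta$, where $b=\omega L(2k+1)^\beta$.

Since $\widehat h$ is $\Ff_n$-measurable, the risk of $\widehat f_{\iota,n}$ is at most $b^2\widehat h^{2\beta}+\sigma^2\omega^2/N(\widehat h)$ if $N(\widehat h)\ge1$. It is at most $L^2$ otherwise. The definition of $\widehat h$ gives \eqref{eq:oracle}.

\step{Step 2. The estimator $\widetilde f_n$.}
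If $\HH_n^+$ is empty, the risk is at most $L^2$. Otherwise put
$$\xi=\max_{h\in\HH_n^+}\big(|T^{\rm med}(h)-f_\iota(x)|-bh^\beta\big)_+/v(h).$$
Let $t\ge1$. A block mean is farther than $bh^\beta+tv(h)$ from $f_\iota(x)$ with probability at most $(8t)^{-2}$. The median is that far only if at least $n+1$ block means are. So $\PP(\xi>t)\le(n+1)(4t)^{-2n-1}$, and $\EE[\xi^2;\xi>1]\le C2^{-n}$. The error is always at most $b+8\sigma\omega\xi$, so the event $\{\xi>1\}$ contributes at most $C2^{-n}$ to the risk.

On $\{\xi\le1\}$ we have $A(h)\le2bh^\beta$, because $v$ is nonincreasing. Whichever of $h\in\HH_n^+$ and $\widetilde h$ is larger,
$$|T^{\rm med}(\widetilde h)-T^{\rm med}(h)|\le A(h)+2v(h)+A(\widetilde h)+2v(\widetilde h)\le4bh^\beta+4v(h).$$
The error is then at most $5(bh^\beta+v(h))$ for every $h\in\HH_n^+$. In particular the risk is always at most $C$. For $h\in\HH_n^+$ we have $v(h)^2+2^{-n}\le Cn/(1+N(h))$. For $h\notin\HH_n^+$ we have $n/(1+N(h))\ge1/3$. This proves \eqref{eq:oracle}.

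\step{Step 3. Averaging over generation $n$.}
Write $Z=Z_{n-1}(a)$ and condition on $\Ff_{n-1}$. If $u\in\GG_{n-1}$ and $|X_u|\le a$, then $I_j(h)-f_0(X_u)\subset[-r,r]$. So $N_j(h)$ stochastically dominates a binomial variable with parameters $(Z,\delta h)$. Summing \eqref{eq:binom} over $j$ and $h'\ge h$ gives
$$\EE_\mu\Big[\frac1{1+N(h)}\,\Big|\,\Ff_{n-1}\Big]\le\frac{2(k+1)}{\delta h(1+Z)}.$$
If $\lambda_n>1+Z$, the claim follows directly from \eqref{eq:oracle}. Otherwise use \eqref{eq:oracle} with $h=2^{-i}h_0$, where $2^{-i}\le(\lambda_n/(1+Z))^{1/(2\beta+1)}<2^{1-i}$. This $h$ lies in $\HH_n$ because $1+Z\le2^n$.
\end{proof}

\subsection{The occupation number for $\gamma<1$}
Put $e_i=2^{-i}\sum_{u\in\GG_i}|\ep_u|$ for $i\ge1$. These variables are independent, and $e_i$ is the mean of $2^{i-1}$ independent copies of $(|\ep_0|+|\ep_1|)/2$.

\begin{lem}\label{lem:occ}
Let $\gamma\in(0,1)$ and $\EE\ep_0^2,\EE\ep_1^2\le\sigma^2$. There is $M$ such that, for all $(f_0,f_1)\in\Ff(\gamma,\ell)^2$, $y\in\RR$ and $m\ge0$,
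$$\PP_y\big(Z_m(\gamma^m|y|+M)<c2^m\big)\le C\big(2^{-m}+\PP(|\ep_0|\wedge|\ep_1|>\gamma^{-m})\big).$$
\end{lem}

\begin{proof}
Define $U_\emptyset=0$ and $U_{u\iota}=\gamma U_u+|\ep_{u\iota}|$. By induction, $|X_u|\le\gamma^{|u|}|y|+U_u+\ell/(1-\gamma)$. It is thus enough to study $U$.

\step{Step 1. A crude bound.}
The mean of $U$ over $\GG_m$ is $\bar U_m=\sum_{i=1}^m\gamma^{m-i}e_i$. Fix $\kappa$ with $\max\{\gamma^2,1/2\}<\kappa<1$. Then
$$\EE\bar U_m\le\frac\sigma{1-\gamma},\qquad \operatorname{Var}\bar U_m\le\sigma^2\sum_{i=1}^m\gamma^{2(m-i)}2^{1-i}\le C\kappa^m.$$
With $M_0=1+\sigma/(1-\gamma)$, we get $\PP(\bar U_m>M_0)\le C\kappa^m$. If $\bar U_m\le M_0$, at least half of $\GG_m$ satisfies $U_u\le2M_0$.

\step{Step 2. Independent trials.}
Fix $J$ with $\kappa^J\le1/2$. We may assume $m\ge J$. Let $u_0=\emptyset$. For $1\le i\le J$, let $u_i$ be the child of $u_{i-1}$ with the smaller value of $|\ep|$ (type $0$ in case of a tie), and let $u_i'$ be its sister. Each choice uses only noise pairs already examined. Hence the $J$ examined pairs and the $J$ noise arrays strictly below $u_1',\dots,u_J'$ are independent, with their original laws.

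Let $U^{(i)}$ be the copy of $U$ built from the array below $u_i'$. Call $i$ good if $|\ep_{u_i'}|\le\gamma^{-m}$ and $\bar U^{(i)}_{m-i}\le M_0$. These $J$ events are independent, and each fails with probability at most $2\sigma^2\gamma^{2m}+C\kappa^{m-J}\le C\kappa^m$. They all fail with probability at most $C2^{-m}$. Also,
$$\PP\Big(\max_{1\le i\le J}|\ep_{u_i}|>\gamma^{-m}\Big)\le J\,\PP(|\ep_0|\wedge|\ep_1|>\gamma^{-m}).$$
Outside these two events, take a good $i$. Then $U_{u_i'}\le J\gamma^{-m}$, and at least $2^{m-J-1}$ descendants $u\in\GG_m$ of $u_i'$ satisfy $U_u\le J\gamma^{-J}+2M_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Take $a=\min\{d,r-d-\ell\}$, which is allowed in Proposition~\ref{prop:cond}. We claim that
\begin{equation}\label{eq:Z}
\PP_\mu\big(Z_{n-1}(a)<c2^n\big)\le C\big(2^{-n}+\tau(c\gamma^{-n})\big).
\end{equation}
Put $a'=(1-\gamma)a/2$. For each $y$ there is $e\in[-\ell,\ell]$ with $|f_0(y)+e|\le\gamma|y|$, and $[e-a',e+a']\subset[-r,r]$. So, given $\Ff_{|u|}$, the inequality $|X_{u0}|\le\gamma|X_u|+a'$ has probability at least $2\delta a'$.

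Fix $i_0$ with $\gamma^{i_0}(1+M)\le a/2$ and let $m=n-1-i_0$, which we may assume nonnegative. If $u\in\GG_m$ and $|X_u|\le1+M$, its descendant $u0\cdots0\in\GG_{n-1}$ has its trait in $[-a,a]$ with probability at least $\pi=(2\delta a')^{i_0}$. Given $\Ff_m$, the variable $Z_{n-1}(a)$ therefore dominates a binomial variable with parameters $(Z_m(1+M),\pi)$. Apply Lemma~\ref{lem:occ} on $\{|X_\emptyset|\le\gamma^{-m}\}$, then Chebyshev's inequality to this binomial variable. This gives \eqref{eq:Z}.

The two risk bounds follow from Proposition~\ref{prop:cond} and \eqref{eq:Z}. For the last assertion, apply Markov's inequality on the $\Ff_{n-1}$-measurable event $\{Z_{n-1}(a)\ge c2^n\}$, and note that $\tau(c\gamma^{-n})\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:NW}}
Write $h=h_n$ and take $n$ so large that $x-h\operatorname{supp}K\subset\Dd$. For $u\ne\emptyset$, let $g_u$ be the density of $X_u$ given $\Ff_{|u|-1}$. It is a translate of a noise density, so $g_u\in\Hh^\beta_\RR(L')$. Put
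$$\bar\nu_n=\frac1{|\TT_n|}\sum_{u\in\TT_n\setminus\{\emptyset\}}g_u(x),\qquad
\Delta_n=\frac1{|\TT_n|}\sum_{u\in\TT_n}K_h(x-X_u)\big(X_{u\iota}-f_\iota(x)\big).$$

\step{Step 1. Second moments.}
Let $F=1$ or $F=f_\iota-f_\iota(x)$. Then $\|Fg_u\|_{\Hh^\beta_\Dd}\le C$, and Taylor's formula gives
$$\big|\EE_\mu[K_h(x-X_u)F(X_u)\,|\,\Ff_{|u|-1}]-F(x)g_u(x)\big|\le Ch^\beta .$$
After subtraction of these conditional means, the variables $K_h(x-X_u)F(X_u)$, $u\neq\emptyset$, have second moment at most $C/h$. They are orthogonal except between sisters. The variables $K_h(x-X_u)\ep_{u\iota}$, $u\ne\emptyset$, are orthogonal, with second moment at most $C/h$. The root contributes at most $C/(|\TT_n|h)$ in $L^2$ norm to $\Delta_n$ and $\widehat\nu_n$. Hence
$$\EE_\mu\big[\Delta_n^2+(\widehat\nu_n-\bar\nu_n)^2\big]\le C\big(h^{2\beta}+(|\TT_n|h)^{-1}\big)\le C|\TT_n|^{-s}.$$

\step{Step 2. The denominator.}
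We have $\bar\nu_n\ge\delta Z_{n-1}(a)/|\TT_n|$. By \eqref{eq:Z} and Step 1, there is $c_1>0$ such that $E=\{\widehat\nu_n<c_1\}$ has probability at most $C(|\TT_n|^{-s}+\tau(c\gamma^{-n}))$. Suppose $\varpi_n\le c_1$ and write
$$f^{\rm NW}_{\iota,n}-f_\iota(x)=\frac{\Delta_n-(\varpi_n-\widehat\nu_n)_+f_\iota(x)}{\widehat\nu_n\vee\varpi_n}.$$
Outside $E$ the error is at most $|\Delta_n|/c_1$. On $E$ it is at most $L+(|\Delta_n|+L|\widehat\nu_n-\bar\nu_n|)/\varpi_n$, since $\bar\nu_n\ge0$. Projection on $[-L,L]$ does not increase the error and bounds it by $2L$. Both claims follow. \qed

\subsection{Proofs of the lower bounds}\label{sec:lower}
We use the two-point method \cite[Chapter 2]{Tsy}. Call $f^*\in\Ff(\gamma,\ell)$ \emph{admissible} if $f^*(y)\ge-\gamma|y|$ on $\RR$ and $\|f^*\|_{\Hh^\beta_\Dd}<L$. Let $\phi:\RR\to[0,1]$ be smooth and supported in $[-1,1]$, with $\phi(0)=1$. Fix $h_1\in(0,1]$ with $[x-h_1,x+h_1]\subset\Dd$. If $f^*$ is admissible and $\alpha>0$ is small enough, then
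$$f^h=f^*-\alpha h^\beta\phi\big((\cdot-x)/h\big)\in\Ff(\gamma,\ell)\cap\Hh^\beta_\Dd(L)\quad\text{for all }h\le h_1.$$
Let $\PP^*$ and $\PP^h$ be the laws of the sample under $(f^*,f^*)$ and $(f^h,f^*)$. The inequality $(t-a)^2+(t-b)^2\ge(a-b)^2/2$ gives
\begin{equation}\label{eq:lecam}
\Rr_n^*(\mu)\ge\frac{\alpha^2h^{2\beta}}4\int\min\{d\PP_\mu^*,d\PP_\mu^h\}.
\end{equation}
Let $V_n(h)=\#\{u\in\TT_n:|X_u-x|\le h\}$.

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Take $f^*(y)=\gamma(|y|-d)_+$ and fix $h\le h_1$ with $\mu([x-h,x+h])<1$. Drive both models with the same root and the same noise. The samples coincide on $\{V_n(h)=0\}$, so $\Rr^*_n(\mu)\ge c\,\PP^*_\mu(V_n(h)=0)$ by \eqref{eq:lecam}.

Let $b>0$ be such that $\ep_0,\ep_1\ge-b$. Then $|X_{u\iota}|\ge\gamma|X_u|-d-b$. Put $t_n=\gamma^{-n}(d+(d+b)/(1-\gamma))$. If $|X_u|>t_n$, then $u$ and its next $n$ generations of descendants avoid $\Dd$. Since $t_n>b$ and $f^*\ge0$, the event $\{V_n(h)=0\}$ contains both $\{|X_\emptyset|>t_n\}$ and $\{|X_\emptyset-x|>h,\ |\ep_0|\wedge|\ep_1|>t_n\}$.
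\end{proof}

From now on the noise is Gaussian.

\begin{lem}\label{lem:two}
Let $f^*$ be admissible and $H\ge1$. There is $c>0$ such that, for all $n$, $\mu$ and $h\le h_1$,
$$\Rr_n^*(\mu)\ge c\,h^{2\beta}\int\PP^*_y\big(V_n(h)\le Hh^{-2\beta}\big)^2\mu(dy).$$
\end{lem}

\begin{proof}
Let $\psi=f^h-f^*$. Under $\PP^*_y$, the likelihood ratio $\Ll=d\PP^h_y/d\PP^*_y$ equals $\exp(\Xi-Q/2)$, where
$$\Xi=\sum_{u\in\TT_n}\psi(X_u)\sum_{\iota=0}^1(\Gamma^{-1})_{0\iota}\,\ep_{u\iota},\qquad
Q=(\Gamma^{-1})_{00}\sum_{u\in\TT_n}\psi(X_u)^2\le Ch^{2\beta}V_n(h).$$
The variable $\Ll^{-1}e^{-Q}=\exp(-\Xi-Q/2)$ is the likelihood ratio of the perturbation $-\psi$, so it has mean $1$. Let $E=\{V_n(h)\le Hh^{-2\beta}\}$. By the Cauchy--Schwarz inequality,
$$\PP_y^*(E)^2\le\EE^*_y[1\wedge\Ll]\ \EE_y^*[1\vee\Ll^{-1};E]\le(1+e^{CH})\,\EE_y^*[1\wedge\Ll].$$
Integrate with respect to $\mu$ and use \eqref{eq:lecam}.
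\end{proof}

We also need a random walk. Let $\zeta_1,\zeta_2,\dots$ be independent with density $g=\frac12(G_0+G_1)(\cdot-\ell)$, and let $S_j=\zeta_1+\dots+\zeta_j$. Under $\widetilde\PP$, give the steps the density $2\Lambda^{-1}e^{-\theta z}g(z)$. They are then centred, because $\Lambda'(\theta)=0$. For every event $E$ determined by the first $j$ steps,
\begin{equation}\label{eq:tilt}
2^j\,\PP(E)=\Lambda^j\,\widetilde\EE[e^{\theta S_j};E].
\end{equation}
We use the following ballot estimate \cite[Lemma A.1]{AS}. It holds for any centred random walk with finite positive variance, hence also for $-S$. For $a\ge0$, $b\ge-a$ and $j\ge1$,
\begin{equation}\label{eq:ballot}
\widetilde\PP\Big(\min_{i\le j}S_i\ge-a,\ S_j\le b\Big)\le C(1+a)(1+a+b)^2j^{-3/2}.
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:gauss} and~\ref{thm:unit}]
We apply Lemma~\ref{lem:two} to four admissible functions.

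\step{Step 1. The term $|\TT_n|^{-s}$.}
Take $f^*=0$. The noise densities are bounded, so $\EE_y^*V_n(h)\le1+Ch|\TT_n|$. For $h=h_1|\TT_n|^{-1/(2\beta+1)}$ this is at most $Ch^{-2\beta}$. For $H$ large, Markov's inequality shows that the probability in Lemma~\ref{lem:two} is at least $1/2$.

\step{Step 2. The tail of $\mu$.}
Let $\gamma\le1$ and $f^*(y)=\gamma(|y|-d)_+$. Under $\PP_y^*$,
$$|X_u|\ge\gamma^{|u|}|y|-\sum_{\emptyset\ne v\preceq u}\gamma^{|u|-|v|}(d+|\ep_v|).$$
If $\gamma<1$, a union bound over the noise variables shows that, with probability at least $1/2$, the sum is at most $C\sqrt n$ for all $u\in\TT_n$. If $\gamma=1$, the same holds with $Cn$, by Chernoff's inequality and a union bound over the $2^n$ lineages. Hence $\PP_y^*(V_n(h_1)=0)\ge1/2$ when $|y|>C\sqrt n\gamma^{-n}$, respectively $|y|>Cn$. Take $h=h_1$.

\step{Step 3. The term $D_n^{-s}$.}
Let $\gamma=1$, $\Lambda>1$ and $f^*(y)=\max\{y,-d\}+\ell$. This function is admissible by the condition on $L$. The trait along a uniformly chosen lineage is the chain $Y_m=\max\{Y_{m-1},-d\}+\zeta_m$. It satisfies $Y_m+d\ge\zeta_j+\dots+\zeta_m$ for $1\le j\le m$. Reverse the steps, then use \eqref{eq:tilt} and \eqref{eq:ballot} for $-S$. For integers $i,m\ge1$ we get
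\begin{align*}
2^m\,\PP(Y_m+d\le i)&\le\Lambda^m\,\widetilde\EE\Big[e^{\theta S_m};\max_{j\le m}S_j\le i\Big]\\
&\le\Lambda^m\sum_{l\ge0}e^{\theta(i-l)}\,\widetilde\PP\Big(\max_{j\le m}S_j\le i,\ S_m\ge i-l-1\Big)\le CD_m(1+i)e^{\theta i}.
\end{align*}
The resulting bound also holds for $m=0$. Given $Y_m$, the density of $Y_{m+1}$ on $\Dd$ is at most $C\exp(-c(Y_m+d)_+^2)$. Summing over $i$ gives $2^{m+1}\PP(|Y_{m+1}-x|\le h)\le ChD_m$. Since $\Lambda>1$, we obtain $\EE^*_yV_n(h)\le1+ChD_n$ for all $y$. Conclude as in Step 1, with $h=h_1\min\{1,D_n^{-1/(2\beta+1)}\}$.

\step{Step 4. Theorem~\ref{thm:unit}(ii).}
Choose $t>0$, $\ell'\geq\ell$ and $y_0>d$ such that
$$\sum_{\iota=0}^1\EE e^{-t(\ell'+\ep_\iota)}\le1\qquad\text{and}\qquad y_0+\ell'\le\gamma y_0+\ell .$$
If $\gamma=1$ and $\Lambda\le1$, take $t=\theta$ and $\ell'=\ell$. If $\gamma>1$, take $t=1$, then $\ell'$ large, then $y_0$ large. Let $f^*$ vanish on $(-\infty,d]$, equal $y+\ell'$ on $[y_0,\infty)$, and be affine in between. It is admissible.

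For $u\ne\emptyset$ put $\Sigma_u=\sum_{v\preceq u,\,|v|\ge2}(\ell'+\ep_v)$. The process $(\sum_{u\in\GG_m}e^{-t\Sigma_u})_{m\ge1}$ is a nonnegative supermartingale started at $2$. So, with probability at least $1/2$, $\Sigma_u\ge-(\ln4)/t$ for all $u$. Independently, $\ep_0\wedge\ep_1\ge y_0+(\ln4)/t$ with positive probability. When both events occur, induction gives $X_u\ge y_0$ for all $u\ne\emptyset$. Thus $\PP_y^*(V_n(h_1)\le1)\ge c$ for all $n$ and $y$. Take $h=h_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adapt}]
Take $f^*=0$ and $h=(\eta n/|\TT_n|)^{1/(2\beta+1)}$, with $\eta>0$ fixed and $n$ large. The Kullback--Leibler divergence of $\PP^h_\mu$ from $\PP_\mu^*$ is
$${\rm KL}=\tfrac12\EE^h_\mu Q\le Ch^{2\beta}(1+h|\TT_n|)\le C(1+\eta n).$$
Let $E=\{|\check f_{0,n}|\ge\alpha h^\beta/2\}$. By Markov's inequality, $\PP^*_\mu(E)\le2^{-(s'-s)n}$ for large $n$. The data processing inequality gives $\PP^h_\mu(E)\ln(1/\PP^*_\mu(E))\le{\rm KL}+\ln2$. So $\PP^h_\mu(E)\le1/2$ if $\eta$ is small and $n$ is large. The risk at $(f^h,0)$ is then at least $\alpha^2h^{2\beta}/8$.
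\end{proof}

\subsection{Proofs of the upper bound in Theorem~\ref{thm:gauss} and of Corollary~\ref{cor}}
For Gaussian noise, Assumption~\ref{ass} holds with any $r$, so we may take $a=1$ in Proposition~\ref{prop:cond}. Let $n\geq2$ and $z=\gamma^n|y|$. By Lemma~\ref{lem:occ}, outside an event of $\PP_y$-probability at most $C2^{-n}$, at least $c2^n$ individuals $u\in\GG_{n-2}$ satisfy $|X_u|\le\gamma^{-2}z+M$. Independently, each of them has $|X_{u0}|\le1$ with probability at least $ce^{-C_1z^2}$. By \eqref{eq:binom} and Jensen's inequality,
$$\EE_y\big[(1+Z_{n-1}(1))^{-s}\big]\le\min\{1,C2^{-sn}e^{C_1z^2}\}.$$
Integrate separately over $z\le1$, $1<z\le c_2\sqrt n$ and $z>c_2\sqrt n$. This gives
$$\Rr(\widehat f_n,\mu)\le C2^{-sn}\big(1+e^{C_1c_2^2n}\bar\mu(\gamma^{-n})\big)+C\bar\mu(c_2\sqrt n\gamma^{-n}).$$
If $\mu$ has a moment of order $p>0$, choose $c_2>0$ with $e^{C_1c_2^2}\gamma^p\le1$. The theorem follows.

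For the corollary, let $t_n=b\sqrt n\gamma^{-n}$ with any $b>0$. The ratios $t_{n+1}/t_n$ are bounded and $(\sqrt{\ln t_n}/t_n)^{p^*}\asymp2^{-sn}$. So the tail condition is equivalent to $\bar\mu(t_n)=O(2^{-sn})$. It also implies a moment of positive order. The equivalence thus follows from Theorem~\ref{thm:gauss}. Finally, $\gamma\le2^{-\beta/(2\beta+1)}$ means $p^*\le2$, and then a second moment implies the tail condition. If $p^*>2$, a Pareto law of index $p\in(2,p^*)$ has a second moment and violates it. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:unit}}
Let $\gamma=1$ and $\Lambda>1$. We follow a scheme from the study of branching random walks \cite{McD,AS}: a moment estimate for a killed process, followed by independent trials in many subtrees. The first part is the next lemma, proved in the appendix.

\begin{lem}\label{lem:brw}
For every $\eta>0$ there are $c,\kappa>0$ such that, for all $(f_0,f_1)\in\Ff(1,\ell)^2$, $1\le t\le\kappa n$ and $|y|\le t$,
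$$\PP_y\big(Z_n(1)\ge cD_ne^{-(\theta+1)t}\big)\ge ce^{-\eta t}.$$
\end{lem}

Under $\PP_y$, the mean of $|X_u|$ over $\GG_j$ is at most $|y|+j\ell+\sum_{i\le j}e_i$. The variable $(|\ep_0|+|\ep_1|)/2$ is sub-Gaussian, so for all real $\lambda$,
$$\ln\EE\exp\Big(\lambda\sum_{i\le j}(e_i-\EE e_i)\Big)\le C\lambda^2\sum_{i\ge1}2^{1-i}=2C\lambda^2.$$
Let $j_0=\max\{1,\lceil|y|\rceil\}$. By Chernoff's inequality there is $C_2\ge1$ such that, for each $j\ge j_0$, the mean of $|X_u|$ over $\GG_j$ is at most $C_2j/2$ with probability at least $1-e^{-j^2}$. On this event, $Z_j(C_2j)\ge2^{j-1}$.

Apply Lemma~\ref{lem:brw} to the subtrees of these individuals, with depth $n-j$, $t=C_2j$ and $\eta=(\ln2)/(2C_2)$. This is possible for $j\le j_1=\lfloor\kappa n/(C_2+\kappa)\rfloor$. Given $\Ff_j$, the trials are independent and each succeeds with probability at least $c2^{-j/2}$. Since $D_{n-j}\ge2^{-j}D_n$, there is $C_3$ such that
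$$\PP_y\big(Z_n(1)<cD_ne^{-C_3j}\big)\le e^{-j^2}+\exp(-c2^{j/2})\le Ce^{-j^2},\qquad j_0\le j\le j_1.$$
Suppose $j_0\le j_1$. Decompose according to the first $j\ge j_0$ with $Z_n(1)\ge cD_ne^{-C_3j}$:
$$\EE_y\big[(1+Z_n(1))^{-s}\big]\le CD_n^{-s}\Big(e^{C_3j_0}+\sum_{j>j_0}e^{C_3j-(j-1)^2}\Big)+Ce^{-j_1^2}\le CD_n^{-s}e^{C|y|}.$$
Here we used $e^{-j_1^2}\le C2^{-n}$ and $D_n\le2^n$. If $j_0>j_1$, then $|y|\ge cn-2$, and the final bound holds trivially for $C$ large. Apply this bound with $n-1$ in place of $n$, and conclude by Proposition~\ref{prop:cond}. \qed

\section{\textsc{Appendix}}

\subsection{Proof of Lemma~\ref{lem:brw}}\mbox{}

\step{Step 1. Comparison with a killed walk.}
For $b\ge0$, let $F_{\iota,b}$ be the distribution function of $|b+\ep_\iota|$. It is continuous and strictly increasing on $[0,\infty)$. It is nonincreasing in $b$, since $\partial_bF_{\iota,b}(z)=G_\iota(z+b)-G_\iota(z-b)\le0$ for $z\geq0$. Set $R_\emptyset=t$ and $W_\emptyset=1$. With $b=R_u+\ell$, define
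$$R_{u\iota}=F_{\iota,b}^{-1}\big(F_{\iota,|f_\iota(X_u)|}(|X_{u\iota}|)\big),\qquad
W_{u\iota}=W_u\,\frac{G_\iota(R_{u\iota}-b)}{G_\iota(R_{u\iota}-b)+G_\iota(R_{u\iota}+b)}.$$
If $|X_u|\le R_u$, then $|f_\iota(X_u)|\le b$, and so $|X_{u\iota}|\le R_{u\iota}$. Hence $|X_u|\le R_u$ and $0\le W_u\le1$ for all $u$.

By symmetry of $G_\iota$, the distribution function of $|X_{u\iota}|$ given $\Ff_{|u|}$ is $F_{\iota,|f_\iota(X_u)|}$. So $R_{u\iota}$ has conditional density $G_\iota(z-b)+G_\iota(z+b)$ on $(0,\infty)$. For every $\varphi\ge0$ it follows that
\begin{equation}\label{eq:K}
\EE_y\Big[\sum_{\iota}W_{u\iota}\varphi(R_{u\iota})\,\Big|\,\Ff_{|u|}\Big]=W_u\,\Kk\varphi(R_u),\quad
\Kk\varphi(z)=2\,\EE[\varphi(z+\zeta_1);z+\zeta_1\ge0].
\end{equation}
The operator $\Kk$ does not depend on $(f_0,f_1)$. Put $\varphi_j=\Kk^j\mathbf 1_{[0,1]}$ and
$$H_m=\sum_{u\in\GG_m}W_u\,\varphi_{n-m}(R_u),\qquad0\le m\le n.$$
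This is a nonnegative martingale with $H_0=\varphi_n(t)$ and $H_n\le Z_n(1)$.

\step{Step 2. First moment.}
By \eqref{eq:tilt},
$$\varphi_j(z)=\Lambda^j\,\widetilde\EE\Big[e^{\theta S_j};\ \min_{i\le j}S_i\ge-z,\ S_j\le1-z\Big].$$
Together with \eqref{eq:ballot}, this gives
\begin{equation}\label{eq:phiup}
\varphi_j(z)\le CD_j(1+z)e^{-\theta z},\qquad z\ge0,\ j\ge0.
\end{equation}
For a lower bound we use cyclic shifts, as in \cite{Spitzer}. Suppose $S_n\in[-t,1-t]$, so that $S_n\le0$. Shift the steps cyclically so as to start just after a time at which $S_1,\dots,S_n$ is minimal. All partial sums of the shifted walk are at least $S_n\ge-t$. The $n$ shifts have the same law, so
$$\varphi_n(t)\ge\Lambda^ne^{-\theta t}\,n^{-1}\,\widetilde\PP(S_n\in[-t,1-t]).$$
Under $\widetilde\PP$, each step is a centred mixture of two Gaussian laws. Given the mixture components, $S_n$ is Gaussian with variance between $cn$ and $Cn$. By Chebyshev's inequality, its conditional mean lies in $[-C\sqrt n,C\sqrt n]$ with probability at least $1/2$. Hence $\widetilde\PP(S_n\in[-t,1-t])\ge cn^{-1/2}e^{-C_0t^2/n}$ for some $C_0$, and
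\begin{equation}\label{eq:philow}
\varphi_n(t)\ge cD_ne^{-\theta t-C_0t^2/n},\qquad t\ge1.
\end{equation}

\step{Step 3. A moment of order $q>1$.}
The function $q\mapsto q\ln\Lambda-\ln\Lambda(q\theta)$ vanishes at $1$, where its derivative is $\ln\Lambda>0$. Fix $q\in(1,2]$ with $\Lambda(q\theta)<\Lambda^q$. Let $\theta'\in(\theta,q\theta)$, so that $\Lambda(\theta')\le\Lambda(q\theta)$.

For $u\in\TT_{n-1}$ put $\chi_u=\sum_\iota W_{u\iota}\varphi_{n-|u|-1}(R_{u\iota})$. Then $H_n-H_0$ is the sum of the variables $\chi_u-\EE_y[\chi_u|\Ff_{|u|}]$. Listed generation by generation, they are martingale differences. For martingale differences $\xi_i$ and $1\le q\le2$, the von Bahr--Esseen inequality \cite{vBE} states that $\EE|\sum\xi_i|^q\le2\sum\EE|\xi_i|^q$. Since $W_u^q\le W_u$, we obtain
$$\EE_yH_n^q\le C\sum_{m=0}^n\EE_y\sum_{u\in\GG_m}W_u\,\varphi_{n-m}(R_u)^q.$$
By \eqref{eq:phiup}, $\varphi_j(z)^q\le CD_j^qe^{-\theta'z}$, with $C$ depending on $\theta'$. By \eqref{eq:K},
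$$\EE_y\sum_{u\in\GG_m}W_ue^{-\theta'R_u}\le\Lambda(\theta')^me^{-\theta't}.$$
Finally, $D_{n-m}\le D_n\Lambda^{-m}(1+m)^{3/2}$. Therefore
$$\EE_yH_n^q\le CD_n^qe^{-\theta't}\sum_{m\ge0}(1+m)^3\Big(\frac{\Lambda(q\theta)}{\Lambda^q}\Big)^m\le CD_n^qe^{-\theta't}.$$

\step{Step 4. Conclusion.}
For $1\le t\le\kappa n$, H\"older's inequality and \eqref{eq:philow} give
$$\PP_y\Big(H_n\ge\frac{\varphi_n(t)}2\Big)\ge\Big(\frac{\varphi_n(t)^q}{2^q\,\EE_yH_n^q}\Big)^{1/(q-1)}\ge c\exp\Big(-\frac{q\theta-\theta'+qC_0\kappa}{q-1}\,t\Big).$$
Choose $\theta'$ close to $q\theta$ and $\kappa\le1/C_0$ small, so that the fraction in the exponent is at most $\eta$. Then $\varphi_n(t)\ge cD_ne^{-(\theta+1)t}$ by \eqref{eq:philow}. Since $Z_n(1)\ge H_n$, the lemma follows. \qed

\end{document}
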